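\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\CH}{\mathrm{CH}}

\title{Descent and zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a descent formula for the Brauer--Manin set of zero-cycles which does not require rational connectedness. It follows that Skorobogatov's conjecture on rational points of K3 surfaces implies the conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito for all Enriques surfaces.
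\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a number field, $\kbar$ an algebraic closure and $\Gamma_k=\Gal(\kbar/k)$. All varieties are smooth, quasi-projective and geometrically integral. We write $X^c$ for a smooth projective compactification of a variety $X$, and $\Brnr(X)=\Br(X^c)$. Colliot-Th\'el\`ene and Sansuc (\cite{CTS81}) and Kato and Saito (\cite{KS86}) conjectured that the Brauer--Manin obstruction governs the zero-cycles of a projective variety $X$. In the form given in \cite{Wit12}, the conjecture says that the complex
\begin{equation}\tag{E}
\varprojlim_n \CH_0(X)/n\longrightarrow \prod_v\varprojlim_n \CH'_0(X_{k_v})/n\longrightarrow \mathrm{Hom}(\Br(X),\Q/\Z)
\end{equation}
is exact. Here $\CH_0'=\CH_0$ at the finite places, and $\CH'_0$ is $\CH_0$ modulo norms from $\mathbb C$ at the infinite places.

A standard way to study $X$ is to pass to the twists $Y^\sigma$ of a torsor $Y\to X$ under a linear algebraic group. When $Y$ is rationally connected, Wittenberg's descent conjecture (\cite[Conjecture 3.7.4]{Wit24}) predicts that the Brauer--Manin obstruction controls weak approximation on $X$ once it does so on all the twists. Building on Harpaz and Wittenberg (\cite{HW16,HW20}), Linh (\cite{Linh}) proved the analogue for zero-cycles, still for rationally connected $Y$.

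Without rational connectedness, Brauer--Manin sets of points need not lift. There is an Enriques surface $X$ with $X(\A_k)^{\Br}\neq\emptyset$ such that every twist of its K3 cover has an empty Brauer--Manin set (\cite{VAV11,BBMPV}). Balestrieri and Berg (\cite{BB24}) defined an \'etale--Brauer obstruction for zero-cycles and applied it to Enriques surfaces; further refined obstructions appear in \cite{BGNSST}. If (E) is true, the K3 cover must give no new obstruction for zero-cycles. In this paper we prove unconditionally that it gives none, as a case of a general descent formula.

An \emph{adelic cycle} of degree $\delta$ on $X$ is a family $z=(z_v)_v$, where $z_v$ is a zero-cycle of degree $\delta$ on $X_{k_v}$. Let $Z_\A(X)^{\Br}$ be the group of adelic cycles orthogonal to $\Brnr(X)$. For a finite set of places $S$ and an integer $n\geq1$, put
$$\rho_{S,n}(z)=\bigl(\delta,(z_v)_{v\in S}\bigr)\in\Z\times\prod_{v\in S}\CH_0(X^c_{k_v})/n .$$
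Let $f:Y\to X$ be a $G$-torsor, $L/k$ a finite extension and $\sigma\in H^1(L,G)$. We write $Y^\sigma(L_\Omega)^{\Br}$ for the set of $y\in\prod_wY^\sigma(L_w)$ orthogonal to $\Brnr(Y^\sigma)$. Pushing $y$ forward and summing over the places $w\mid v$ gives $f_*y\in Z_\A(X)^{\Br}$, of degree $[L:k]$.

A variety $V$ is called \emph{acyclic} if $H^1(\overline{V^c},\Q/\Z)=0$. Equivalently, $\Pic(\overline{V^c})$ is finitely generated and free. It is called \emph{admissible} if moreover $\Br(\overline{V^c})^{\Gamma_K}$ is finite for every finite extension $K/k$. Both properties depend only on $\overline V=V_\kbar$. Rationally connected varieties are admissible, and so are K3 surfaces (\cite[Theorem 1.2]{SZ08}).

Section 1 is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a linear algebraic group over $k$ and $f:Y\to X$ a $G$-torsor, where $Y$ is an admissible variety. Suppose that we are in one of the following cases:

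1) $G=\mu_m$ for some $m\geq1$;

2) $G$ is finite, and $\overline Y/H$ is acyclic for every prime $p$ and every $p$-subgroup $H\subset G(\kbar)$ which is not a Sylow $p$-subgroup (this is automatic if the order of $G$ is squarefree);

3) $\overline Y/H$ is acyclic for every subgroup $H\subset\overline G$ containing the identity component.\\
Then, for all $S$ and $n$, the group $\rho_{S,n}(Z_\A(X)^{\Br})$ is generated by the elements $\rho_{S,n}(f_*y)$, where $L/k$ is finite, $\sigma\in H^1(L,G)$ and $y\in Y^\sigma(L_\Omega)^{\Br}$.
\end{theorem}

Case 3) contains all rationally connected $Y$. For $G=1$, the theorem gives the passage from rational points to zero-cycles found by Liang (\cite{Lia13}) for rationally connected varieties and by Ieronymou (\cite{Ier21}) for K3 surfaces. In cases 1) and 2), the variety $X$ need not be acyclic. The theorem does not settle descent in general: it leaves out irregular $Y$, and covers which are \'etale over $X^c$ with a group such as $(\Z/p)^2$.

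The proof uses Harari's formal lemma and his method of specializing Brauer groups (\cite{Har94}), a variant of Salberger's approximation of polynomials (\cite{Sal88}), and the Sylow d\'evissage of \cite{HW20}. As in \cite{Wei16}, local points of a torsor under a torus are corrected by translations. The fibration theorem of \cite{HW16} does not apply here, because the family of twists can have multiple fibers and its fibers can have $H^2(\OO)\neq0$. We deal with the first difficulty by fixing the norm of the twisting parameter, and with the second by forcing ramification at two auxiliary places.

In section 2 we turn to Enriques surfaces. Skorobogatov (\cite{Sko09}) conjectured that the rational points of a K3 surface over a number field are dense in its Brauer--Manin set.

\begin{theorem}\label{thm:enr}
Let $X$ be an Enriques surface over $k$ and $Y\to X$ its K3 cover.

i) If $Z_\A(X)^{\Br}$ contains an element of degree $1$, then the degrees $[L:k]$ for which some $Y^\sigma(\A_L)^{\Br}$ is nonempty have greatest common divisor $1$.

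ii) If Skorobogatov's conjecture holds for the twists of $Y$ over the finite extensions of $k$, then {\rm (E)} is exact for $X$.
\end{theorem}

\section{The proof of Theorem 0.1}

We use three standard facts without comment. The group $\CH_0(X^c)$ is functorial in $X$ and independent of the compactification. Every class in it is represented by a cycle on any given dense open subset. For a projective variety $V$ over a local field $E$ of characteristic $0$, the map $V(E)\to\CH_0(V)/n$ is locally constant (\cite[Lemme 1.8]{Wit12}). The local Brauer pairing, with values in $\Q/\Z$, is written $\langle\,,\rangle$.

We begin with the formal lemma for zero-cycles.

\begin{lemma}\label{lem:formal}
Let $U$ be a variety, $B\subset\Br(U)$ a finite subgroup, $S$ a finite set of places, and $z\in Z_\A(U)^{\Br}$ an element of degree $\delta$. There are a finite set $S_1\supset S$ and zero-cycles $z'_v$ of degree $\delta$ on $U_{k_v}$, for $v\in S_1$, such that $z'_v=z_v$ for $v\in S$ and
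$$\sum_{v\in S_1}\langle\beta,z'_v\rangle=0\qquad\text{for all }\beta\in B.$$
\end{lemma}

\begin{proof}
Put $B_0=B\cap\Brnr(U)$. Enlarge $S$ so that, for $v\notin S$, the group $B_0$ is orthogonal to $z_v$ and $B$ vanishes at some point $x_v\in U(k_v)$. The character $\psi=\sum_{v\in S}\langle\cdot,z_v\rangle$ of $B$ then vanishes on $B_0$.

By \cite[Th\'eor\`eme 2.1.1]{Har94}, a class in $\Br(U)\setminus\Brnr(U)$ takes a nonzero value on $U(k_v)$ for infinitely many $v$. So the common kernel on $B$ of the evaluations at the points of $U(k_v)$, $v\notin S$, lies in $B_0$. Hence $-\psi$ is a finite sum of such evaluations. These points give cycles at finitely many new places, and we bring their degrees to $\delta$ by adding multiples of the $x_v$.
\end{proof}

Until the end of the proof of Proposition \ref{prop:cyclic}, let $f:Y\to X$ be a $\mu_m$-torsor with $Y$ admissible. We choose $Y^c$ to be $\mu_m$-equivariant and form the quotients by the diagonal action
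$$U=(Y\times\G_m)/\mu_m\ \subset\ W=(Y^c\times\G_m)/\mu_m .$$
The map $t:W\to\G_m$, $(y,s)\mapsto s^m$, is smooth and projective. For $a\in L^\times$, the fiber $U_a$ is a twist $Y^\sigma$ with $\sigma\in H^1(L,\mu_m)$, and $W_a$ is a compactification of it. The projection $q:U\to X$ is a $\G_m$-torsor, and $t(\lambda x)=\lambda^mt(x)$.

Put $\mu=\Q/\Z(1)$ and $M=H^2(\overline{Y^c},\mu)$. The group
$$\Gamma=\Gal(\kbar(s)/k(s^m))=\mu_m(\kbar)\rtimes\Gamma_k$$
acts on $M$, and $R^2t_*\mu$ is the corresponding sheaf on $\G_m$. For $a\in L^\times$, the Kummer cocycle of $a$ defines a homomorphism $\Gamma_L\to\Gamma$. Let $\Gamma_a$ be its image. Then $H^2(\overline{W_a},\mu)^{\Gamma_L}=M^{\Gamma_a}$.

\begin{lemma}\label{lem:br}
There is a finite subgroup $B\subset\Br(W)$ with the following property. If $L/k$ is finite, $a\in L^\times$ and $M^{\Gamma_a}=M^\Gamma$, then $\Br(W_a)$ is generated by the images of $\Br(L)$ and $B$.
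\end{lemma}

\begin{proof}
Let $\Lambda=\Pic(\overline{Y^c})$. The Kummer sequence gives
$$0\to\Lambda\otimes\Q/\Z\to M\to\Br(\overline{Y^c})\to0 .$$
Let $M_0\subset M^\Gamma$ be the image of $\Lambda^\Gamma\otimes\Q/\Z$. The group $(\Lambda\otimes\Q/\Z)^\Gamma/M_0=H^1(\Gamma,\Lambda)$ is finite because $\Lambda$ is a lattice. The group $\Br(\overline{Y^c})^\Gamma$ is finite by hypothesis. So $M^\Gamma/M_0$ is finite.

For a number field, $H^3(k,\mu)=H^3(k,\G_m)=0$ and $H^2(k,\Q/\Z)=0$ by theorems of Tate. Hence
$$H^3(\G_{m,k},\mu)=H^3(k,\mu)\oplus H^2(k,\Q/\Z)=0.$$
As $R^1t_*\mu=0$, the Leray spectral sequence of $t$ shows that $H^2(W,\mu)\to M^\Gamma$ is onto. Choose a finite subgroup $\widetilde B\subset H^2(W,\mu)$ which maps onto $M^\Gamma/M_0$, and let $B$ be its image in $\Br(W)$.

Suppose $M^{\Gamma_a}=M^\Gamma$. The kernel of $H^2(W_a,\mu)\to M^{\Gamma_a}$ is the image of $\Br(L)$, since $H^1(\overline{W_a},\mu)=0$. The image of $\Pic(W_a)$ has finite index in $\Lambda^{\Gamma_a}$, so the image of $\Pic(W_a)\otimes\Q/\Z$ in $M$ contains $M_0$. Therefore $H^2(W_a,\mu)$ is generated by $\Br(L)$, $\Pic(W_a)\otimes\Q/\Z$ and $\widetilde B$. Its quotient by $\Pic(W_a)\otimes\Q/\Z$ is $\Br(W_a)$.
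\end{proof}

\begin{lemma}\label{lem:gal}
Let $u_1,u_2$ be places of good reduction of $Y^c$, prime to $m$ and with different residue characteristics. Let $L/k$ be finite and $a\in L^\times$. Suppose that

i) for $i=1,2$, some place of $L$ over $u_i$ has ramification index $>[L:k]/2$;

ii) $a\notin k^\times L^{\times p}$ for every prime $p\mid m$.\\
Then $M^{\Gamma_a}=M^\Gamma$.
\end{lemma}

\begin{proof}
Fix a prime power $\ell^j$. As $Y$ is acyclic, $M[\ell^j]=H^2(\overline{Y^c},\mu_{\ell^j})$. Let $K/k$ be the splitting field of this module and of $\mu_m$. The action of $\Gamma$ on $M[\ell^j]$ factors through $\mu_m(\kbar)\rtimes\Gal(K/k)$. It is enough to show that the image $\Delta$ of $\Gamma_a$ is the whole of this group.

Choose $i$ with $u_i\nmid\ell$. By smooth and proper base change, $K$ is unramified at $u_i$. So the ramification indices of $L$ over $u_i$ are at most $[L:L\cap K]$, and i) gives $L\cap K=k$. Thus $\Delta$ maps onto $\Gal(K/k)$.

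If $\Delta$ were a proper subgroup, then $\Delta\cap\mu_m(\kbar)\subset\mu_{m/p}(\kbar)$ for some $p\mid m$. The image of $\Delta$ in $\mu_p(\kbar)\rtimes\Gal(K/k)$ would be the graph of a cocycle of $\Gal(K/k)$. The class of $a$ in $H^1(L,\mu_p)$ would then come from $H^1(k,\mu_p)$, contrary to ii).
\end{proof}

\begin{proposition}\label{prop:cyclic}
Theorem \ref{thm:main} holds if $G=\mu_m$ and $k$ has a complex place.
\end{proposition}

\begin{proof}
Let $z\in Z_\A(X)^{\Br}$ have degree $\delta$. Let $B$ be as in Lemma \ref{lem:br} and let $r$ be its exponent. Fix a closed point $x_0\in U$, of degree $e$, and put $m'=mer$.

We may enlarge $S$ so that it contains the archimedean places and the places dividing $m$, and so that $\Pic(\OO_S)=0$. We may also assume that $t$ extends to a smooth projective morphism $\mathcal W\to\G_{m,\OO_S}$, that $B\subset\Br(\mathcal W)$, and that $U$ extends to an open subscheme $\mathcal U$ whose fibers over finite fields all have rational points. The last condition can be met by the Lang--Weil estimates. By Hensel's lemma we obtain:

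\smallskip
$(*)$ \emph{If $v\notin S$, $E/k_v$ is a finite extension and $a\in\OO_E^\times$, then $\mathcal U_a(\OO_E)\ne\emptyset$, and $B$ vanishes on $\mathcal U(\OO_E)$.}
\smallskip

\emph{Step 1: local cycles on $U$.} Let $C\subset H^1(k,\Z/m')$ be the finite group of characters unramified outside $S$. Let $B'\subset\Br(U)$ be generated by $B$ and the cyclic classes $(\chi,t)$, $\chi\in C$. It is killed by $m'$.

The torsor $q$ is locally trivial for the Zariski topology. So $\Brnr(U)=q^*\Brnr(X)$, and $z$ lifts to an element of $Z_\A(U)^{\Br}$. Lemma \ref{lem:formal}, applied to $B'$, gives $S_1\supset S$ and cycles $z'_v$ for $v\in S_1$.

Put $N=nm'$. We add to each $z_v'$ a suitable effective cycle multiplied by $Ne$, and then a multiple of $Nx_0$. In this way all the $z'_v$ become effective, of the same degree $d=\delta+jNe\geq5$. We also arrange that $z'_v$ contains $x_0\otimes k_v$ if $v\in S$, and a point of $\mathcal U(\OO_v)$ if $v\notin S$. Then
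\begin{equation}\label{eq:keep}
\sum_{v\in S_1}\langle\beta,z'_v\rangle=0\ \ (\beta\in B),\qquad q_*z'_v=z_v\ \text{ in }\CH_0(X^c_{k_v})/n\ \ (v\in S),
\end{equation}
and the first equality also holds for the classes $(\chi,t)$. View $z'_v$ as a point of $U(E_v)$, where $E_v$ is an \'etale $k_v$-algebra of degree $d$. Let $a_v\in E_v^\times$ be its image under $t$, and put $c_v=N_{E_v/k_v}(a_v)$.

\emph{Step 2: making the norms global.} Put $c_v=1$ for $v\notin S_1$. Orthogonality to the classes $(\chi,t)$ says that every $\chi\in C$ kills the id\`ele $(c_v)_v$. Since $\Pic(\OO_S)=0$, class field theory identifies $C$ with the dual of the finite group
$$\A_k^\times\Big/k^\times\Bigl(\prod_{v\in S}k_v^{\times m'}\times\prod_{v\notin S}\OO_v^\times\Bigr).$$
So there is $c\in k^\times$ with $c/c_v\in k_v^{\times m'}$ for $v\in S$ and $c/c_v\in\OO_v^\times$ for $v\notin S$.

For $v\in S$, write $c/c_v=\lambda_v^{m'}$ and translate one copy of $x_0\otimes k_v$ in $z'_v$ by $\lambda_v^r$. This multiplies $c_v$ by $\lambda_v^{rme}$ and does not change $q_*z'_v$. It does not change the pairing with $\beta\in B$ either. Indeed, the pullback of $\beta$ along an orbit map $\lambda\mapsto\lambda x$ has the form $\beta(x)+(\psi,\lambda)$, where $\psi$ is a character killed by $r$.

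For $v\in S_1\setminus S$, let $x\in\mathcal U(\OO_v)$ be a point of $z_v'$. By $(*)$ we can replace it with a point $x'\in\mathcal U(\OO_v)$ such that $t(x')=t(x)c/c_v$.

Now \eqref{eq:keep} still holds, and $N_{E_v/k_v}(a_v)=c$ for all $v\in S_1$. The $k_v$-variety defined by $N_{E_v/k_v}(a)=c$ is smooth and geometrically irreducible. The elements with separable characteristic polynomial form a nonempty open subset of it. As $t$ is smooth, we can move $z'_v$ slightly so that, in addition, $a_v$ generates $E_v$. Let $F_v\in k_v[T]$ be the characteristic polynomial of $a_v$. It is monic and separable, of degree $d$, with constant term $(-1)^dc$.

\emph{Step 3: the field $L$ and the twist.} Choose places $u_0,u_1,u_2\notin S_1$ with different residue characteristics, such that $u_0$ splits in $k(\mu_m)$. Let $\varpi_i$ be a uniformizer at $u_i$, and let $\gamma\neq1$ be a unit at $u_0$ whose reduction generates the multiplicative group of the residue field. Note that $c$ is a unit outside $S_1$. Choose monic separable polynomials $F_{u_i}\in\OO_{u_i}[T]$, of degree $d$ and with constant term $(-1)^dc$, as follows.
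\begin{itemize}
\item $F_{u_0}$ has the roots $1$ and $\gamma$.
\item $F_{u_1}$ is $(T-1)^{d-1}-\varpi_1$ times a linear factor.
\item $F_{u_2}$ is $(T-1)^{d-2}-\varpi_2$ times a quadratic factor which is irreducible modulo $\varpi_2$.
\end{itemize}
The quadratic factor exists because every nonzero element of a finite field is the norm of a generator of its quadratic extension.

Fix a complex place $v_0$. The monic polynomials of degree $d$ with constant term $(-1)^dc$ form an affine space over $k$. By strong approximation off $v_0$, it contains a polynomial $F\in k[T]$ which is integral outside $S_1$ and arbitrarily close to $F_v$ for all $v\in S_1\cup\{u_0,u_1,u_2\}$, $v\neq v_0$. By Krasner's lemma, $k_v[T]/(F)\cong k_v[T]/(F_v)$ at these places, and the classes of $T$ are close to each other.

A proper factor of $F$ would have its degree in $\{1,d-1\}\cap\{2,d-2\}=\emptyset$. So $L=k[T]/(F)$ is a field. Let $a\in L$ be the class of $T$; it is a unit outside $S_1$. The field $L$ has places with ramification indices $d-1$ over $u_1$ and $d-2$ over $u_2$, and both exceed $d/2$. It also has two embeddings into $k_{u_0}$ which send $a$ close to $1$ and to $\gamma$. For $p\mid m$ the ratio of these two images is not a $p$-th power, so $a\notin k^\times L^{\times p}$. By Lemmas \ref{lem:gal} and \ref{lem:br}, the group $\Brnr(U_a)$ is generated by $\Br(L)$ and $B$.

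\emph{Step 4: the local points.} Let $v\in S_1\setminus\{v_0\}$. By the implicit function theorem, there is a point $(y_w)_{w\mid v}\in U_a(L\otimes_kk_v)$ close to $z'_v\in U(E_v)$. For $w\mid v_0$, take any $y_w\in U_a(\mathbb C)$. At the other places, take integral points $y_w$, as allowed by $(*)$.

By \eqref{eq:keep} and $(*)$, the family $y=(y_w)_w$ is orthogonal to $B$. Hence $y\in U_a(L_\Omega)^{\Br}$. By \eqref{eq:keep}, we have $(f_*y)_v=z_v$ in $\CH_0(X^c_{k_v})/n$ for $v\in S\setminus\{v_0\}$. The same holds at $v_0$, where this group is $\Z/n$ through the degree. Therefore
$$\rho_{S,n}(z)=\rho_{S,n}(f_*y)-jN\rho_{S,n}(q_*x_0).$$
Finally, $x_0$ defines a rational point of the twist $U_{t(x_0)}$ over $k(x_0)$. So $\rho_{S,n}(q_*x_0)$ is also one of the allowed generators.
\end{proof}

\begin{lemma}\label{lem:p}
Suppose that $k$ has a complex place. Let $P$ be a finite $k$-group with a central series whose quotients are isomorphic to $\mu_p$. Let $Y\to X$ be a $P$-torsor such that $Y$ is admissible and $\overline Y/H$ is acyclic for every proper subgroup $H\subset P(\kbar)$. Then the conclusion of Theorem \ref{thm:main} holds for $Y\to X$.
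\end{lemma}

\begin{proof}
We use induction on the order of $P$. If it is at most $p$, apply Proposition \ref{prop:cyclic}. Otherwise let $\mu_p\subset P$ be the first term of the series, and put $Y_1=Y/\mu_p$. This variety is acyclic by hypothesis. The kernel of $\Br(\overline{Y_1^c})\to\Br(\overline{Y^c})$ is killed by $p$, hence finite. So $Y_1$ is admissible.

By induction, $\rho_{S,n}(Z_\A(X)^{\Br})$ is generated by the images of families $y\in Y_1^\tau(L_\Omega)^{\Br}$ with $\tau\in H^1(L,P/\mu_p)$. Fix such a family, and let $x_w\in X(L_w)$ be the image of $y_w$. Then $\tau_w$ is the class of the fiber of $Y_1$ at $x_w$. It lifts to $H^1(L_w,P)$, namely to the class of the fiber of $Y$. So the coboundary of $\tau$ in $H^2(L,\mu_p)\subset\Br(L)$ is locally trivial, hence trivial, and $\tau$ lifts to some $\sigma\in H^1(L,P)$.

The map $Y^\sigma\to Y_1^\tau$ is a $\mu_p$-torsor. As $\mu_p$ is central, its twists are twists of $Y$ by cocycles with values in $P$. It remains to apply Proposition \ref{prop:cyclic} over $L$ to this torsor, to the places over $S$, and to $y$ viewed as an adelic cycle of degree $1$.
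\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R$ be the subgroup generated by the elements $\rho_{S,n}(f_*y)$, and let $z\in Z_\A(X)^{\Br}$. In cases 1) and 2) we show that, for every prime $p$, some multiple of $\rho_{S,n}(z)$ by an integer prime to $p$ lies in $R$. This implies $\rho_{S,n}(z)\in R$.

In case 1), choose an extension $k'/k$ of degree prime to $p$ which has a complex place, and put $X'=X_{k'}$.

In case 2), choose such an extension so that, in addition, it contains $\mu_p$ and $\Gamma_{k'}$ acts on $G(\kbar)$ through a $p$-group. The number of Sylow $p$-subgroups of $G(\kbar)$ is prime to $p$, so one of them, $P$, is defined over $k'$. A $p$-group acting on a nontrivial $p$-group fixes a central element of order $p$. Hence $P$ has a central series with quotients $\Z/p\cong\mu_p$. Put $X'=Y_{k'}/P$.

In both cases the map $h:X'\to X$ is finite and \'etale, of degree prime to $p$. Corestriction sends $\Brnr(X')$ into $\Brnr(X)$, so the projection formula gives $h^*z\in Z_\A(X')^{\Br}$. Apply Proposition \ref{prop:cyclic} in case 1), or Lemma \ref{lem:p} in case 2), to the torsor $Y_{k'}\to X'$. Its twists are twists of $Y$ by cocycles with values in $G$. Pushing forward to $X$, we find $\deg(h)\rho_{S,n}(z)\in R$.

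We now treat case 3). For a linear algebraic $k$-group with reductive identity component, there is a finite $k$-subgroup to which every torsor over every field containing $k$ can be reduced (\cite{CGR08}). Applying this to a Levi subgroup of $G$, we get a finite $k$-subgroup $G_1\subset G$ such that $Y/G_1\to X$ has a rational section. After moving $z$ into the domain of this section, we can lift it to $Z_\A(Y/G_1)^{\Br}$.

Let $H\subset G_1(\kbar)$ be a subgroup. The geometric generic fiber of $\overline Y/H\to\overline Y/H\overline G{}^0$ is a quotient of $G^0$ by a finite group, so it is rationally connected. A dominant morphism of smooth projective varieties over $\kbar$ with rationally connected general fiber induces an isomorphism of fundamental groups (\cite[Theorem 5.2]{Kol93}). Hence $\overline Y/H$ is acyclic, and case 2) applies to the $G_1$-torsor $Y\to Y/G_1$.
\end{proof}

We say that $X$ satisfies \emph{weak approximation for zero-cycles with Brauer--Manin obstruction} if, for all $S$ and $n$, every element of $\rho_{S,n}(Z_\A(X)^{\Br})$ comes from a zero-cycle on $X$.

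\begin{corollary}\label{cor:desc}
Let $f:Y\to X$ be as in Theorem \ref{thm:main}. Suppose that each twist $Y^\sigma$ over each finite extension $L/k$ has one of the following properties:

a) it satisfies weak approximation for zero-cycles with Brauer--Manin obstruction;

b) its rational points are dense in $Y^\sigma(L_\Omega)^{\Br}$.\\
Then $X$ satisfies weak approximation for zero-cycles with Brauer--Manin obstruction.
\end{corollary}

\begin{proof}
Let $y\in Y^\sigma(L_\Omega)^{\Br}$. Under either hypothesis, there is a zero-cycle of degree $1$ on $Y^\sigma$ with the same class as $y_w$ in $\CH_0/n$ at all places $w$ over $S$. Its pushforward to $X$ has image $\rho_{S,n}(f_*y)$. By Theorem \ref{thm:main}, such elements generate $\rho_{S,n}(Z_\A(X)^{\Br})$.
\end{proof}

\begin{example}
Let $Y\subset\mathbb P^3$ be the quintic $\sum_{i=0}^3a_ix_i^5=0$, with $a_i\in k^\times$. Let $\zeta\in\mu_5$ act by $x_i\mapsto\zeta^ix_i$, and let $X=Y/\mu_5$ be the Godeaux surface. If the diagonal quintic surfaces over the finite extensions of $k$ satisfy weak approximation for zero-cycles with Brauer--Manin obstruction, then so does $X$.
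\end{example}

\begin{proof}
The action is free, and the twists of $Y$ are the quintics $\sum a_ib^ix_i^5=0$. The surface $\overline Y$ is simply connected. It is rationally dominated by a product of two Fermat curves, and the induced map on Brauer groups has finite kernel. For a product of two curves over a number field, the Galois invariants of the geometric Brauer group are finite (\cite{SZ14}). So $Y$ is admissible, and Corollary \ref{cor:desc} applies.
\end{proof}

\section{Applications}

Let $X$ be an Enriques surface over $k$. A trivialization of $\omega_X^{\otimes2}$ defines a $\mu_2$-torsor $f:Y\to X$, where $Y$ is a K3 surface. As $Y$ is admissible, case 1) of Theorem \ref{thm:main} applies. To pass from weak approximation to the exactness of (E), we need the following lemma. We write $A_0$ for the group of classes of degree $0$.

\begin{lemma}\label{lem:E}
If an Enriques surface $X$ satisfies weak approximation for zero-cycles with Brauer--Manin obstruction, then {\rm (E)} is exact for $X$.
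\end{lemma}

\begin{proof}
One has $A_0(X_{\mathbb C})=0$ by \cite{BKL76}. The decomposition of the diagonal (\cite{BS83}) then gives an integer $n\geq1$ which kills $A_0(X_K)$ for every field $K\supset k$. For a projective variety over a number field with $H^2(\OO)=0$, the torsion subgroup of $\CH^2$ is finite (\cite{CTR91}). So $A_0(X)$ is finite.

Let $(\hat z_v)_v$ be an element of the middle term of (E) which is orthogonal to $\Br(X)$. Its orthogonality to $\Br(k)$ shows that the $\hat z_v$ have the same degree $\delta\in\widehat\Z$ at all finite places, and degree $\delta$ modulo $2$ at the real places. After subtracting a $\widehat\Z$-multiple of a closed point of $X$, we may assume that $\delta\in\Z$.

For finite $v$ we have $\CH_0(X_{k_v})\cong\Z\oplus A_0(X_{k_v})$, and its completion is $\widehat\Z\oplus A_0(X_{k_v})$. So $\hat z_v$ is the class of a cycle $z_v$ of degree $\delta$. The same is true at the infinite places, where the degree can be adjusted by norms. Then $z=(z_v)_v$ lies in $Z_\A(X)^{\Br}$.

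By hypothesis, for each finite set $S$ there is a class $z_S\in\CH_0(X)$ of degree $\delta$ with $z_S-z_v\in n\CH_0(X_{k_v})$ for $v\in S$. This difference has degree $0$, so it lies in $nA_0(X_{k_v})=0$. There are only finitely many classes of degree $\delta$ in $\CH_0(X)$. Hence one of them equals $z_v$ at every place $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enr}]
For i), apply Theorem \ref{thm:main} with $S=\emptyset$. It shows that the group of degrees of the elements of $Z_\A(X)^{\Br}$ is generated by the degrees $[L:k]$ for which some $Y^\sigma(\A_L)^{\Br}$ is nonempty.

For ii), the twists of $Y$ have property b) of Corollary \ref{cor:desc}. So $X$ satisfies weak approximation for zero-cycles with Brauer--Manin obstruction, and Lemma \ref{lem:E} applies.
\end{proof}

Part i) has an unconditional consequence for adelic points. It applies in particular to the surface of \cite{VAV11,BBMPV}, for which no twist of the K3 cover over the ground field has a nonempty Brauer--Manin set.

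\begin{corollary}
Let $X$ be an Enriques surface with $X(\A_k)^{\Br}\neq\emptyset$. There are an extension $L/k$ of odd degree and a class $\sigma\in H^1(L,\mu_2)$ such that $Y^\sigma(\A_L)^{\Br}\neq\emptyset$.
\end{corollary}

\begin{proof}
A point of $X(\A_k)^{\Br}$ is an element of degree $1$ of $Z_\A(X)^{\Br}$. By Theorem \ref{thm:enr} i), the degrees in question cannot all be even.
\end{proof}

\end{document}
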